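\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\inter}{int}

\title{Rado's covering problem contains the sphere packing problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Vitali's lemma, every finite collection of translates of a symmetric convex body $K\subseteq\RR^d$ has a disjoint sub-collection occupying a fraction $3^{-d}$ of its union. The best possible fraction $f(K)$ is known to be exponentially larger for lattice tiles and for uniformly convex bodies. Is it exponentially larger for every $K$?

We show that this question contains the sphere packing problem. Let $K_d$ be the convex hull of two Euclidean unit balls lying in orthogonal subspaces of dimensions $2d/3$ and $d/3$. We prove that $f(K_d)=3^{-d+o(d)}$ if and only if the densest sphere packing of $\RR^n$ has density $2^{-n+o(n)}$. More generally, an exponential improvement of Vitali's bound for all symmetric convex bodies would improve Minkowski's packing bound exponentially for all of them.

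We also prove that $f\le 2.56^{-d}$ for the cross-polytope when $d$ is large, disprove a conjecture of Xie and Ge, and remove the logarithm from Dall'Ara's comparison between arbitrary and equal radii.
\end{abstract}

\maketitle

\section{Introduction}

Rado's covering problem asks how much of the union of a finite family of convex bodies can be retained by keeping only pairwise disjoint members. It goes back to T.~Rad\'o~\cite{Ra28} and R.~Rado~\cite{R49}; see~\cite{DDs} for its history.

We write $|E|$ for Lebesgue measure and $\log$ for the natural logarithm. Let $K\subseteq\RR^d$ be a symmetric convex body. The constant $F(K)$ is the supremum of all $c$ such that, from any finite family of homothets of $K$, one can extract disjoint members whose total volume is at least $c$ times the volume of the union. The constant $f(K)$ is defined in the same way with translates. We denote the Euclidean ball, the $\ell^p$ ball and the cube by $B^d$, $B_p^d$ and $Q^d=[-1,1]^d$.

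Vitali's lemma and the family of translates through a point give
\begin{equation}\label{eq:basic}
3^{-d}\le F(K)\le f(K)\le 2^{-d}.
\end{equation}
Rado~\cite{R49} showed that $f(K)=2^{-d}$ for lattice tiles, and Dall'Ara~\cite{D25} that $f(K)/F(K)=O(d\log d)$. Xie and Ge~\cite{XG26} proved $f(K)\ge 2/(3^d+2^d)$ for every $K$. Dall'Ara and Dumitrescu~\cite{DD26} then obtained
\begin{equation}\label{eq:DD}
2.910^{-d}\le f(B^d)\le 2.447^{-d}
\end{equation}
for large $d$. They also improved the lower bound in \eqref{eq:basic} exponentially for all bodies whose modulus of convexity
\[
\delta_K(\eps)=\min\left\{1-\nm{\tfrac{x+y}2}_K\colon x,y\in K,\ \nm{x-y}_K\ge\eps\right\}
\]
stays bounded away from zero at $\eps=1/2$.

Vitali's bound is thus exponentially wasteful both for cubes and for round bodies. One might expect a single $b<3$ with $f(K)\ge b^{-d}$ for all $K$. We show that a proof of this would require a breakthrough in sphere packing, and that the statement is false if Minkowski's packing bound is exponentially sharp.

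Let $\Delta(L)$ be the largest density of a packing by translates of a symmetric convex body $L\subseteq\RR^n$. Minkowski's bound is $\Delta(L)\ge2^{-n}$. For spheres, Klartag~\cite{K25} proved $\Delta(B^n)\ge cn^22^{-n}$. To our knowledge, no superpolynomial gain over $2^{-n}$ is known for $B^n$ or for $B_1^n$. The \emph{free sum} of $L\subseteq\RR^n$ and $M\subseteq\RR^m$ is
\[
L\oplus M=\{(x_1,x_2)\in\RR^n\times\RR^m\colon \nm{x_1}_L+\nm{x_2}_M\le1\}.
\]

\begin{theorem}[Equivalence with sphere packing]\label{thm:main}
For $d=3k$, let $K_d=B^{2k}\oplus B^k$.
\begin{enumerate}
\item $f(K_d)=3^{-d+o(d)}$ if and only if $\Delta(B^n)=2^{-n+o(n)}$.
\item There is $b<3$ with $f(K_d)\ge b^{-d}$ for all large $d$ if and only if there is $a<2$ with $\Delta(B^n)\ge a^{-n}$ for all large $n$.
\end{enumerate}
Both statements also hold with $F$ in place of $f$.
\end{theorem}

We do not decide which alternative holds. Note that $K_d$ is within Banach--Mazur distance $\sqrt2$ of the ball. Nevertheless, extending the lower bound in \eqref{eq:DD} to $K_d$ would produce sphere packings of density $2^{-0.935n}$. This follows from the next estimate, which also gives Theorem~\ref{thm:main}.

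\begin{theorem}[Two-sided estimate for free sums]\label{thm:two}
Let $L\subseteq\RR^{2k}$ and $M\subseteq\RR^k$ be symmetric convex bodies, and let $d=3k$. Define $\gamma\ge0$ by $\Delta(L)=2^{-2k}e^{\gamma k}$, and put $\omega=\delta_L(1/2)$. Then
\begin{equation}\label{eq:two}
\frac1{18d}\exp\left(2^{-14}\omega^2\gamma^4k\right)\le 3^df(L\oplus M)\le(d+1)e^{\gamma k}.
\end{equation}
\end{theorem}

The upper bound requires nothing of $L$. Hence a bound $f(K)\ge\phi(d)3^{-d}$ for all $K$ implies $\Delta(L)\ge\phi(3k)2^{-2k}/(3k+1)$ for all $L\subseteq\RR^{2k}$. Even a superpolynomial $\phi$ would therefore be new for sphere packing.

The upper bound also applies to the cross-polytope $B_1^{3k}=B_1^{2k}\oplus B_1^k$, the one $\ell^p$ ball covered by neither \cite{R49} nor \cite{DD26}. Vitali's bound is exponentially sharp for cross-polytopes if Minkowski's bound is. Without any hypothesis, we obtain a stronger upper bound than the one in \eqref{eq:DD}.

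\begin{theorem}[Upper bound for the cross-polytope]\label{thm:cross}
For all large $d$, we have $f(B_1^d)\le 2.56^{-d}$.
\end{theorem}

Xie and Ge~\cite{XG26} conjectured a general link between the two problems. It states that if a sequence of bodies $J_d\subseteq\RR^d$ satisfies $\Delta(J_d)\ge Cd^ja^{-d}$ for all $d$, with $C>0$, $j\ge0$ and $a\ge1$, then $f(J_d)\ge C'd^j(1+a)^{-d}$ for some $C'>0$. This fails by an exponential factor.

\begin{theorem}[A counterexample to the Xie--Ge conjecture]\label{thm:XG}
Let $J_d=B_1^{\lceil d/2\rceil}\times Q^{\lfloor d/2\rfloor}$. There are $a>1$, $b>1+a$ and $C>0$ such that $\Delta(J_d)\ge Ca^{-d}$ for all $d$, while $f(J_d)\le b^{-d}$ for infinitely many $d$.
\end{theorem}

Section~\ref{sec:general} proves the upper bound in \eqref{eq:two} and compares $F$ with $f$. Section~\ref{sec:lower} proves the lower bound and deduces Theorem~\ref{thm:main}. Theorems~\ref{thm:cross} and~\ref{thm:XG} are proved in Section~\ref{sec:upper}.

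\subsection{Statement on AI usage}
This paper, including its proofs, was produced by a large language model.

\section{A general theorem}\label{sec:general}

\subsection{Bodies and norms}
For bounded $X\subseteq\RR^d$, let $\alpha(X)$ be the largest number of points of $X$ with mutual $\nm{\cdot}_K$-distances greater than $2$. Then $f(K)$ is the infimum of $\alpha(X)|K|/|X+K|$ over nonempty finite sets $X$. For every nonempty bounded $X$ we have
\begin{equation}\label{eq:test}
f(K)\le\frac{\alpha(X)|K|}{|X+\inter K|}.
\end{equation}
Indeed, a finite $\eps$-net $X_\eps\subseteq X$ satisfies $\alpha(X_\eps)\le\alpha(X)$ and $X_\eps+K\supseteq X+(1-\eps)\inter K$, and we may let $\eps\to0$.

We use two standard facts about packing density \cite[Chapter~1]{Ro64}. First, $\Delta(L)$ is the supremum of the densities of periodic packings by translates of $L$. Second, as $R\to\infty$, a cube of side $R$ in $\RR^n$ contains at most $(\Delta(L)+o(1))R^n/|L|$ points with mutual $\nm{\cdot}_L$-distances at least $2$.

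We also recall Rado's averaging argument. Let $P$ be a periodic set with mutual $\nm{\cdot}_K$-distances greater than $4$, having $\rho$ points per unit volume. Some translate of $P$ has at least $\rho|X+K|$ points in $X+K$. Choose for each of them a point of $X$ within distance $1$. The chosen points are more than $2$ apart, and therefore
\begin{equation}\label{eq:rado}
f(K)\ge2^{-d}\Delta(K).
\end{equation}

\subsection{Centers in a subspace}

\begin{theorem}\label{thm:subspace}
Let $E\subseteq\RR^d$ be a subspace of dimension $n$, where $0<n<d$, and let $\pi$ be the orthogonal projection onto $E^\perp$. Then
\[
f(K)\le\frac{|K|}{|K\cap E|\,|\pi K|}\,\Delta(K\cap E),
\]
each volume being taken in its own dimension. In particular, for $L\subseteq\RR^n$ and $M\subseteq\RR^{d-n}$,
\begin{equation}\label{eq:free}
f(L\oplus M)\le\binom dn^{-1}\Delta(L).
\end{equation}
\end{theorem}

\begin{proof}
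Let $X$ be a cube of side $R$ in $E$. Then $\alpha(X)\le(\Delta(K\cap E)+o(1))R^n/|K\cap E|$. The fiber of $X+\inter K$ over any interior point of $\pi K$ contains a translate of $X$, so $|X+\inter K|\ge R^n|\pi K|$. Apply \eqref{eq:test} and let $R\to\infty$.

For $K=L\oplus M$ and $E=\RR^n\times\{0\}$, the section is $L$ and the projection is $M$. With $m=d-n$,
\begin{equation}\label{eq:vol}
|L\oplus M|=|L||M|\int_0^1mt^{m-1}(1-t)^n\,dt=\binom dn^{-1}|L||M|.\qedhere
\end{equation}
\end{proof}

Free sums are the best choice in this argument: the Rogers--Shephard inequality~\cite{RS58} says that $|K|\ge\binom dn^{-1}|K\cap E||\pi K|$ for every $K$.

The term $4^k\binom{3k}k$ is the largest of the $3k+1$ terms in the binomial expansion of $(1+2)^{3k}$. Hence
\begin{equation}\label{eq:binom}
\frac{3^{3k}}{3k+1}\le4^k\binom{3k}k\le3^{3k}.
\end{equation}
Together with \eqref{eq:free}, this proves the upper bound in \eqref{eq:two}.

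\subsection{Arbitrary radii}
The next proof follows Dall'Ara's splitting into lacunary classes of radii~\cite{D25}. We discard the balls that meet \emph{selected} larger balls. This makes the resulting loss additive and saves a factor $\log d$.

\begin{proposition}\label{prop:radii}
For every symmetric convex body $K\subseteq\RR^d$, we have $F(K)\ge f(K)/(3d+3)$. In particular, $F(Q^d)\ge2^{-d}/(3d+3)$.
\end{proposition}

\begin{proof}
Say that a ball of the norm $\nm{\cdot}_K$ has level $i$ if its radius lies in $[2^{i/d},2^{(i+1)/d})$. Given a finite family of balls, some residue class of levels modulo $d+1$ has a union $U$ with at least $1/(d+1)$ of the volume of the whole union. Within this class, radii at different levels differ by a factor at least $2$.

Process the levels of this class in decreasing order. At each level, discard the balls that meet a ball already selected. Enlarge the others concentrically to the top radius of the level, apply the definition of $f(K)$, and shrink back. This selects disjoint balls whose volume is at least $f(K)/2$ times that of the union of the undiscarded balls of the level.

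Every discarded ball lies in the concentric double of a selected one. If $S$ is the total selected volume, then $|U|\le(2^d+2/f(K))S\le3S/f(K)$ by \eqref{eq:basic}.
\end{proof}

\section{Lower bound}\label{sec:lower}

Throughout this section $K=L\oplus M$ is as in Theorem~\ref{thm:two}. We write $x=(x_1,x_2)\in\RR^{2k}\times\RR^k$, with $\nm{x_1}=\nm{x_1}_L$ and $\nm{x_2}=\nm{x_2}_M$. If $\gamma=0$ or $\omega=0$, the lower bound in \eqref{eq:two} follows from \eqref{eq:basic}. So assume that both are positive, and set
\[
r=\frac\gamma4,\qquad\tau=\frac{\gamma^2}{64},\qquad\sigma=\omega\tau,\qquad V=|2L||M|=4^k|L||M|.
\]
Since $\gamma\le\log4$ and $\omega\le1$, we have $\sigma\le\tau<1/32$. By \eqref{eq:vol} and \eqref{eq:binom},
\begin{equation}\label{eq:V}
V\le3^d|K|.
\end{equation}

\subsection{Two lemmas}
Almost all the volume of $3K$ lies where $\nm{v_1}\approx2$ and $\nm{v_2}\approx1$.

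\begin{lemma}\label{lem:thin}
For $0<s\le1$, the set
\[
T_s=\{v\in3K\colon\nm{v_1}\le2-s\ \text{ or }\ \nm{v_2}\le1-s\}
\]
has volume at most $5ke^{-s^2k/4}V$.
\end{lemma}

\begin{proof}
For $-1\le u\le2$ we have $(2-u)^2(1+u)=4-u^2(3-u)\le4e^{-u^2/4}$. Thus $t^2(3-t)\le4e^{-s^2/4}$ on $[0,2-s]$, and $t(3-t)^2\le4e^{-s^2/4}$ on $[0,1-s]$. It follows that
\begin{align*}
\frac{|T_s|}{|L||M|}&\le\int_0^{2-s}2kt^{2k-1}(3-t)^k\,dt+\int_0^{1-s}kt^{k-1}(3-t)^{2k}\,dt\\
&\le k\big(4e^{-s^2/4}\big)^{k-1}\left(2\int_0^2t(3-t)\,dt+\int_0^1(3-t)^2\,dt\right).
\end{align*}
The last bracket equals $13$, and $13e^{1/4}/4<5$.
\end{proof}

Fix a nonempty finite set $X\subseteq\RR^d$, and put $\alpha=\alpha(X)$ and $U=X+K$. As in~\cite{XG26}, order $X$ and assign to each $z\in U$ the first center $y(z)\in X$ with $z\in y(z)+K$. Let $w(z)=z-y(z)\in K$ be the \emph{offset} of $z$. Write $z\sim z'$ if $\nm{y(z)-y(z')}_K\le2$. This relation is reflexive and symmetric, and
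\[
z\sim z'\quad\Longrightarrow\quad z-y(z')\in3K.
\]
We use the Motzkin--Straus form of Tur\'an's theorem~\cite{MS65}.

\begin{lemma}\label{lem:MS}
Every finite Borel measure $\mu$ on $U$ satisfies
\[
\mu(U)^2\le\alpha\cdot(\mu\times\mu)\{(z,z')\colon z\sim z'\}.
\]
\end{lemma}

\begin{proof}
After normalizing $\mu$ and pushing it forward by $y$, we must show that
\[
\sum_{\nm{x-x'}_K\le2}p_xp_{x'}\ge\frac1\alpha
\]
for every probability vector $(p_x)_{x\in X}$. Take a minimizer with the smallest support. If two points of the support are within distance $2$, the sum is an affine function of the mass moved from one to the other. So one of them can be removed from the support, a contradiction. Hence the support has at most $\alpha$ points, and the sum is $\sum p_x^2\ge1/\alpha$.
\end{proof}

\subsection{A decomposition of the union}
In the example of Theorem~\ref{thm:subspace}, the offsets can be taken in $\{0\}\times M$. Accordingly, we split $U$ into \emph{oblique} and \emph{vertical} points:
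\[
U_{\rm o}=\{z\in U\colon\nm{w_1(z)}\ge\tau\},\qquad U_{\rm v}=\{z\in U\colon\nm{w_1(z)}<\tau\}.
\]
The oblique points will be controlled by the convexity of $L$, and the vertical points by a dense packing of $L$.

\subsection{Oblique points}
For $p\in\RR^{2k}\setminus\{0\}$, write $\hat p=p/\nm p$. We need an inequality of Clarkson's type~\cite{Cl36}:
\begin{equation}\label{eq:clarkson}
\nm p,\nm q\ge\tau,\quad\nm{\hat p-\hat q}\ge\tfrac12\quad\Longrightarrow\quad\nm{p+q}\le\nm p+\nm q-2\sigma.
\end{equation}
To see this, assume $\nm p\ge\nm q$, write $p+q=(\nm p-\nm q)\hat p+\nm q(\hat p+\hat q)$, and use $\nm{\hat p+\hat q}\le2-2\omega$.

For $z'\in U_{\rm o}$ with offset $w'$, define
\[
H(z')=\{v\colon\nm{v_1+2\hat w_1'}\le\tfrac32(1+\sigma),\ \nm{v_2}\le1+\sigma\}.
\]
Its volume is $\big(\frac9{16}(1+\sigma)^3\big)^kV\le(2/3)^kV\le e^{-\sigma^2k/4}V$.

\begin{lemma}\label{lem:oblique}
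Let $z,z'\in U_{\rm o}$ with $z\sim z'$. Put $v=z-y(z')$ and $v'=z'-y(z)$. If $v,v'\notin T_\sigma$, then $v\in H(z')$.
\end{lemma}

\begin{proof}
Let $w,w'$ be the two offsets and let $\xi=y(z)-y(z')$. Then $v=\xi+w$ and $v'=-\xi+w'$. The numbers $a_i=\nm{\xi_i}+\nm{w_i}$ satisfy
\[
a_1+a_2\le3,\qquad a_1\ge\nm{v_1}>2-\sigma,\qquad a_2\ge\nm{v_2}>1-\sigma.
\]
It follows that
\[
|a_1-2|<\sigma,\qquad\nm{v_2}<1+\sigma,\qquad a_1-\nm{v_1}<2\sigma,\qquad\nm{\xi_1}\ge a_1-1>\tau.
\]
By \eqref{eq:clarkson}, $\nm{\hat\xi_1-\hat w_1}<1/2$. The same argument applied to $v'$ gives $\nm{\hat\xi_1+\hat w_1'}<1/2$. Hence $\nm{\hat w_1+\hat w_1'}<1$. Now
\[
v_1+2\hat w_1'=\nm{\xi_1}(\hat\xi_1+\hat w_1')+\nm{w_1}(\hat w_1+\hat w_1')+(2-a_1)\hat w_1',
\]
and the norm of the right side is at most $\frac12(a_1+\nm{w_1})+\sigma\le\frac32(1+\sigma)$.
\end{proof}

So every pair $z\sim z'$ in $U_{\rm o}$ satisfies $z\in y(z')+(T_\sigma\cup H(z'))$ or $z'\in y(z)+T_\sigma$. By Fubini's theorem and Lemma~\ref{lem:thin}, these pairs have measure at most $11ke^{-\sigma^2k/4}V|U_{\rm o}|$. Lemma~\ref{lem:MS}, applied to Lebesgue measure on $U_{\rm o}$, gives
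\begin{equation}\label{eq:oblique}
|U_{\rm o}|\le11ke^{-\sigma^2k/4}V\alpha.
\end{equation}

\subsection{Vertical points}
We construct a random finite subset $\cZ$ of $U_{\rm v}$ containing few related pairs. The centers are grouped according to their second component, by a thinning of Mat\'ern's type~\cite{Ma60}. Each group is then sampled with its own random translate of a dense packing of $L$.

Choose a periodic set $P\subseteq\RR^{2k}$ with mutual distances at least $2+2\tau$, having
\[
\rho\ge\frac{\Delta(L)}{2|(1+\tau)L|}
\]
points per unit volume. Let $\Pi$ be a Poisson process in $\RR^k$ of intensity $\kappa=|(r+2\tau)M|^{-1}$. For each $c\in\Pi$, choose a uniformly random translate $P_c$ of $P$ and a uniformly random point $\zeta_c\in c+(1+r)M$, all independently. Let $\cZ_c$ consist of the points $z\in U_{\rm v}$ such that
\begin{enumerate}
\item[(i)] $z_1\in P_c$ and $z_2=\zeta_c$;
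\item[(ii)] $\nm{y_2(z)-c}\le r$;
\item[(iii)] $\nm{y_2(z)-c'}>r+2\tau$ for all $c'\in\Pi\setminus\{c\}$.
\end{enumerate}
By (ii) and (iii), the sets $\cZ_c$ are disjoint. Their union $\cZ$ is almost surely finite.

For fixed $c$, the random set $P_c\times\{\zeta_c\}$ has constant intensity $\lambda_0=\rho/|(1+r)M|$ on the set $\RR^{2k}\times(c+(1+r)M)$. This set contains every $z\in U$ satisfying (ii), since $\nm{w_2(z)}\le1$. Put
\[
\lambda=\lambda_0\kappa|rM|=\lambda_0(1+2\tau/r)^{-k}.
\]
A translate of $(r+2\tau)M$ contains no point of $\Pi$ with probability $e^{-1}$. The Mecke formula \cite[Chapter~4]{LP17} therefore gives
\begin{equation}\label{eq:first}
\EE\,\#\cZ=e^{-1}\lambda|U_{\rm v}|.
\end{equation}

Let $N$ be the number of ordered pairs of distinct points $z\sim z'$ in $\cZ$. If $z\ne z'$ lie in the same $\cZ_c$, then $\nm{z_1-z_1'}\ge2+2\tau$. As both points are vertical, $\nm{y_1(z)-y_1(z')}>2$, so the pair is not counted.

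Suppose instead that $z\in\cZ_c$ and $z'\in\cZ_{c'}$ with $c\ne c'$. Then $\nm{y_2(z)-y_2(z')}>2\tau$ by (ii) and (iii). If $z\sim z'$, this forces $\nm{y_1(z)-y_1(z')}<2-2\tau$, and so $\nm{z_1-y_1(z')}<2-\tau$. Hence $z-y(z')\in T_\tau$. We now count the pairs with this last property, ignoring (iii). The choices made at $c$ and $c'$ are independent, so the two-point Mecke formula gives
\begin{equation}\label{eq:second}
\EE N\le\lambda^2\big|\{(z,z')\in U_{\rm v}^2\colon z-y(z')\in T_\tau\}\big|\le\lambda^2|U_{\rm v}||T_\tau|.
\end{equation}

Lemma~\ref{lem:MS}, applied to counting measure on $\cZ$, says that $(\#\cZ)^2\le\alpha(\#\cZ+N)$. Take expectations and use Jensen's inequality, \eqref{eq:first} and \eqref{eq:second}. This yields
\[
|U_{\rm v}|\le\big(e\lambda^{-1}+e^2|T_\tau|\big)\alpha.
\]
The packing density enters through $\lambda$. Since $2\tau/r+r+2\tau\le\gamma/8+\gamma/4+\gamma/8=\gamma/2$, we have
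\[
\lambda^{-1}\le2(1+2\tau/r)^k(1+r)^k(1+\tau)^{2k}e^{-\gamma k}V\le2e^{-\gamma k/2}V.
\]
Using Lemma~\ref{lem:thin} and the inequalities $\gamma/2\ge\tau^2/4\ge\sigma^2/4$, we conclude that
\begin{equation}\label{eq:vertical}
|U_{\rm v}|\le(2e+5e^2k)e^{-\sigma^2k/4}V\alpha\le43ke^{-\sigma^2k/4}V\alpha.
\end{equation}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The upper bound was proved in Section~\ref{sec:general}. Adding \eqref{eq:oblique} and \eqref{eq:vertical} and using \eqref{eq:V}, we get
\[
|U|\le18d\,e^{-\sigma^2k/4}\,3^d\alpha|K|.
\]
Since $X$ was arbitrary and $\sigma^2/4=2^{-14}\omega^2\gamma^4$, the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:two} with $L=B^{2k}$ and $M=B^k$, and write $\gamma=\gamma_k$. Here $\omega=1-\sqrt{15/16}$ does not depend on $k$. Thus $k^{-1}\log(3^df(K_d))$ tends to zero if and only if $\gamma_k$ does. Likewise, it has a positive lower limit if and only if $\gamma_k$ does.

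This proves (1) and (2) with $n$ restricted to even values. Stacking layers of a packing gives
\[
\Delta(B^{n+1})\ge\frac{|B^{n+1}|}{2|B^n|}\Delta(B^n)\ge cn^{-1/2}\Delta(B^n),
\]
so the restriction changes neither statement. Proposition~\ref{prop:radii} and \eqref{eq:basic} transfer both to $F$.
\end{proof}

\section{Upper bounds for the cross-polytope}\label{sec:upper}

\subsection{A set of centers with bounded packing number}
We use Plotkin's averaging argument from coding theory~\cite{Pl60}, for a suitably chosen distribution of coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
By scale invariance we may work with $K=dB_1^d$, for which $|K|=(2d)^d/d!\le(2e)^d$. Let $u=(5-\sqrt{17})/4$, so that $(1-u)(1-2u)=2u$. Fix $0<b<1/(2u)$. Define an increasing function $g$ on $(0,1)$ by $g(1-q)=-g(q)$ and
\[
g'(q)=\frac bq\quad(0<q\le u),\qquad g'(q)=\frac{b(1-u)}{q(1-q)}\quad(u\le q\le\tfrac12).
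\]
Let $Z=g(q)$ with $q$ uniform on $(0,1)$, and let $Y$ be the point of $[g(u),g(1-u)]$ nearest to $Z$. Primes on random variables denote independent copies. Then
\begin{align*}
\EE|Z-Y|&=2\int_0^uq\,g'(q)\,dq=2ub<1,\\
D:=\EE|Y-Y'|&=2\int_u^{1-u}q(1-q)g'(q)\,dq=4ub<2.
\end{align*}
The differential entropy of $Z$ is
\[
h=\int_0^1\log g'(q)\,dq=\log\frac b{1-u}+2-2u.
\]

Fix $\eps>0$ with $D+2\eps<2$. Put $\psi(t)=\EE|t-Y|$ and
\[
X=\Big\{x\in\RR^d\colon\sum_{i=1}^d\psi(x_i)\le(D+\eps)d\Big\}.
\]
This set is bounded, because $\psi(t)\ge|t|$.

We first bound $\alpha(X)$. If $A$ is a bounded real random variable, and $G_A,G_Y$ are the distribution functions of $A$ and $Y$, then
\[
2\EE\psi(A)-\EE|A-A'|-D=2\int_\RR(G_A-G_Y)^2\ge0.
\]
Take $N$ points of $X$ with mutual $\ell^1$ distances greater than $2d$. Let $A_i$ be the $i$th coordinate of a uniformly random one. Then
\[
\Big(1-\frac1N\Big)2d\le\sum_i\EE|A_i-A_i'|\le2\sum_i\EE\psi(A_i)-Dd\le(D+2\eps)d.
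\]
Hence $\alpha(X)\le2/(2-D-2\eps)$, uniformly in $d$.

Next, let $(Z_i,Y_i)$, $1\le i\le d$, be independent copies of $(Z,Y)$. Note that $\EE\psi(Y)=D$. By the law of large numbers, the following three events hold with probability $1-o(1)$: the vector $(Y_i)$ lies in $X$; we have $\sum_i|Z_i-Y_i|<d$; and the density of the vector $(Z_i)$, evaluated at that vector, is at most $e^{-(h-\eps)d}$. Therefore $|X+\inter K|\ge(1-o(1))e^{(h-\eps)d}$.

Apply \eqref{eq:test}, and then let $\eps\to0$ and $b\to1/(2u)$. We obtain
\[
\liminf_{d\to\infty}f(B_1^d)^{-1/d}\ge\frac{e^{1-2u}}{4u(1-u)}=2.5609\ldots\qedhere
\]
\end{proof}

\subsection{The conjecture of Xie and Ge}
The packing exponent of the cross-polytope is unknown, but the following argument works whatever its value.

\begin{proof}[Proof of Theorem~\ref{thm:XG}]
Let $a_1=\limsup_n\Delta(B_1^n)^{-1/n}$. Minkowski's bound gives $a_1\le2$. Inequality \eqref{eq:rado} and Theorem~\ref{thm:cross} give $a_1\ge1.28$. Since
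\[
2(1+a_1)-(1+\sqrt{a_1})^2=(\sqrt{a_1}-1)^2>0,
\]
we can choose $a>\sqrt{a_1}$ and $b$ with $1+a<b<\sqrt{2(1+a_1)}$. Cubes tile space, so
\[
\Delta(J_d)\ge\Delta\big(B_1^{\lceil d/2\rceil}\big)\ge Ca^{-d}
\]
for some $C>0$ and all $d$.

Now let $n\to\infty$ along a sequence with $\Delta(B_1^n)=a_1^{-n+o(n)}$, and put $\ell=n+\lfloor n/a_1\rfloor$. Since $B_1^\ell=B_1^n\oplus B_1^{\ell-n}$, inequality \eqref{eq:free} and Stirling's formula give
\[
f(B_1^\ell)\le\binom\ell n^{-1}a_1^{-n+o(n)}=(1+a_1)^{-\ell+o(\ell)}.
\]
Given a finite set $X$ of centers for $B_1^\ell$, use $X\times\{-1,1\}^\ell$ as a set of centers for $J_{2\ell}=B_1^\ell\times Q^\ell$. The value of $\alpha$ does not change, and the union becomes $(X+B_1^\ell)\times2Q^\ell$. Hence
\[
f(J_{2\ell})\le2^{-\ell}f(B_1^\ell)\le\big(2(1+a_1)\big)^{-\ell+o(\ell)},
\]
which is less than $b^{-2\ell}$ for all large $\ell$ in the sequence.
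\end{proof}

\section{Concluding Remarks}

\begin{enumerate}\itemsep 3pt
\item Theorem~\ref{thm:two} also gives unconditional lower bounds. For fixed $2<p<\infty$, Elkies, Odlyzko and Rush~\cite{EOR91} showed that $\Delta(B_p^n)\ge(2-\eps_p)^{-n}$ for some $\eps_p>0$ and all large $n$. The modulus of convexity of $B_p^n$ is bounded below independently of $n$~\cite{Cl36}. Hence there is $c_p>0$ such that $f(B_p^{2k}\oplus M)\ge(3-c_p)^{-3k}$ for all large $k$ and every symmetric convex body $M\subseteq\RR^k$. These bodies have $\delta_K(1/2)=0$, so the modulus of convexity bound of~\cite{DD26} gives nothing for them.

\item For arbitrary bodies we have proved only one implication: a universal exponential improvement of Vitali's bound yields one of Minkowski's bound. Our converse covers free sums whose larger summand is uniformly convex. We do not know whether it extends to all bodies, or even to the cross-polytope.

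\item The gap \eqref{eq:DD} for the Euclidean ball is not narrowed here. For the worst symmetric convex body, the bounds for large $d$ are now
\[
3^{-d}\le\inf_Kf(K)\le2.56^{-d}.
\]
The base $3$ on the left is the correct one unless sphere packings can be exponentially denser than Minkowski's bound in infinitely many dimensions.
\end{enumerate}

\end{document}
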